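\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\B}{\mathcal B}

\title[Hamiltonian Cayley graphs with few generators]{Hamiltonian Cayley graphs with almost the minimal number of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite group $G$ of order at least $3$, let $d(G)$ be its minimal number of generators, and let $h(G)$ be the least size of a generating set whose Cayley graph is Hamiltonian. The Lov\'asz conjecture predicts that $h(G)=d(G)$. Witte proved that $h(G)\leq 4d(G)^2$, and Pak and Radoi\v{c}i\'c proved that $h(G)\leq \log_2|G|$. We show that $h(G)\leq d(G)+2$ for every $G$. We also show that every connected Cayley graph of $G$ becomes Hamiltonian after adding at most five generators, and that one is enough if some generator has order at least $8$. The equality $h(G)=d(G)$ remains open.
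\end{abstract}

\maketitle

\section{Introduction}

All groups and graphs in this paper are finite. We write $d(G)$ for the minimal number of generators of a group $G$. For $S\subseteq G$, the Cayley graph $\Cay(G,S)$ is the undirected graph on $G$ in which $x$ is joined to $xs$ for all $x\in G$ and $s\in S\setminus\{1\}$.

\begin{definition}
Let $G$ be a group of order at least $3$. We denote by $h(G)$ the least size of a subset $S$ of $G$ such that $\Cay(G,S)$ has a Hamiltonian cycle.
\end{definition}

Such a subset generates $G$, so $h(G)\geq d(G)$. The Lov\'asz conjecture, in its form for Cayley graphs, says that every generating set gives a Hamiltonian graph. We study the problem that remains when one is free to choose the generators: {\sl how far can $h(G)$ be from $d(G)$?}

To our knowledge, the best general bounds in the literature are $h(G)\leq 4d(G)^2$, due to Witte \cite{w82}, and $h(G)\leq\log_2|G|$, due to Pak and Radoi\v{c}i\'c \cite{pr}. The second uses the classification of the finite simple groups. A classification-free bound $O(\log|G|)$ is given in \cite{gms}, and by \cite{dmmps} this many random generators suffice with high probability. The effect of adding a generator to a given generating set is considered, for some infinite groups, in \cite{mr}. Recent work on the Lov\'asz conjecture itself provides Hamiltonian cycles in Cayley graphs of valency at least $|G|^{1-c}$ \cite{bdmp}, and cycles of nearly linear length in general \cite{lime}.

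Our main result determines $h(G)$ to within two.

\begin{theorem}\label{theorem:main}
Let $G$ be a group of order at least $3$. Then
\[
h(G)\leq d(G)+2.
\]
Moreover, $h(G)\leq d(G)+1$ if some generating set of size $d(G)$ contains an element of order at least $8$.
\end{theorem}

The proof rests on the following case of the Lov\'asz conjecture, which has no hypothesis on expansion and allows valencies as small as $5$ when there are several blocks. For $n\geq 5$, let $\Sigma_n$ be the square of the cycle of length $n$, that is, the graph on $\mathbb Z/n\mathbb Z$ in which $i$ and $j$ are adjacent when $i-j\in\{\pm1,\pm2\}$.

\begin{theorem}\label{theorem:blocks}
Let $\Gamma$ be a connected graph. Suppose that a vertex-transitive subgroup of $\Aut(\Gamma)$ preserves a partition of the vertices into blocks of size $n\geq 8$, and that the subgraph induced on a block contains a copy of $\Sigma_n$. Then $\Gamma$ is Hamiltonian.
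\end{theorem}

To prove it, we find a closed trail through all the blocks which uses each vertex at most once and visits each block at most four times. We then reroute the trail inside the blocks. The trail comes from two edge-disjoint spanning trees, as in Jaeger's construction \cite{jae}. The difficulty is to make the edges of these trees form a matching of $\Gamma$ with few ends in each block. For this we use a topological theorem of Aharoni and Berger \cite{ab}; a related Hall-type theorem was applied to Hamiltonian cycles by Kabela and Kaiser \cite{kk}. The estimate that we need, Lemma \ref{lemma:connectivity}, extends a bound of Aharoni, Berger and Meshulam \cite{abm} for matching complexes, and its proof borrows the counting argument of iterative relaxation \cite{kls}. The rerouting step, Lemma \ref{lemma:strip}, is a version of the pairing property proved by Fink for hypercubes \cite{fink}, and studied for the graphs $\Sigma_{2m}$ in \cite{gz}. We do not use the recently announced proof of Chv\'atal's toughness conjecture \cite{tough}. Indeed, our graphs can be $3$-colourable, and then their toughness is at most $2$.

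Theorem \ref{theorem:blocks} also applies when the generating set is given in advance.

\begin{corollary}\label{cor:adding}
Let $S$ be a generating set of a group $G$ of order at least $3$. Then there exists $Y\subseteq G$ with $|Y|\leq 5$ such that $\Cay(G,S\cup Y)$ is Hamiltonian. If $a\in G$ has order at least $8$, then we can take $Y=\{a,a^2\}$. In particular, one new generator is enough if $S$ contains an element of order at least $8$.
\end{corollary}

The proofs of Theorem \ref{theorem:blocks} and Corollary \ref{cor:adding} do not use the classification of the finite simple groups. It enters Theorem \ref{theorem:main} only for groups in which every element has order at most $7$.

We do not prove the conjectured equality $h(G)=d(G)$. The Cayley graphs to which we apply Theorem \ref{theorem:blocks} always have a redundant generator, so this equality would need a different argument.

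\section{Proof of Theorem \ref{theorem:blocks}}

Let $\B$ be a partition of the vertices of a graph $\Gamma$ into blocks. We call an edge \emph{external} if its ends lie in different blocks. A set $Z$ of external edges defines a multigraph $(\B,Z)$, in which each edge of $Z$ joins the two blocks containing its ends.

The theorem follows from two lemmas. The first concerns only the external edges, and the second only the inside of a block.

\begin{lemma}\label{lemma:matching}
Let $\Gamma$ be a connected graph, and let $A\leq\Aut(\Gamma)$ be vertex-transitive. Let $\B$ be an $A$-invariant partition into at least two blocks of size $n\geq 8$. Then $\Gamma$ has a matching $Z$ of external edges such that $(\B,Z)$ is connected and all its degrees belong to $\{2,4,6,8\}$.
\end{lemma}

\begin{lemma}\label{lemma:strip}
Let $n\geq 8$ and $1\leq k\leq 4$, and let $\mu$ be a set of $k$ disjoint pairs of vertices of $\Sigma_n$. Add these pairs to $\Sigma_n$ as new edges, possibly parallel to old ones. Then the resulting multigraph has a Hamiltonian cycle containing all the new edges.
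\end{lemma}

\begin{proof}[Proof of Theorem \ref{theorem:blocks}]
The statement is clear if there is only one block. Otherwise, take $Z$ as in Lemma \ref{lemma:matching}, and call the ends of its edges \emph{terminals}. Choose an Euler tour of $(\B,Z)$. Each time the tour passes through a block, it enters and leaves at two different terminals, because $Z$ is a matching. Join these two terminals by a \emph{virtual} edge. We obtain a single cycle whose vertices are the terminals, and which alternates between edges of $Z$ and virtual edges.

We now treat the blocks one at a time. Let $B$ be a block not yet treated, and delete the virtual edges inside $B$ from the current cycle. This leaves $k$ paths, where $1\leq k\leq 4$, and they meet $B$ exactly in their ends. Let $\mu$ be the set of pairs of ends of these paths. Apply Lemma \ref{lemma:strip} to $\mu$ and the copy of $\Sigma_n$ in $B$, and replace each edge of $\mu$ by the corresponding path. The result is a cycle through the vertices of the previous cycle together with all of $B$. It has no virtual edge in $B$, and its edges inside the other blocks are unchanged. Once every block has been treated, we have a Hamiltonian cycle of $\Gamma$.
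\end{proof}

For Lemma \ref{lemma:matching} we need some terminology from topology.

\begin{definition}
For a simplicial complex $X$, let $\eta(X)$ be the supremum of the integers $t$ such that $X$ is $(t-2)$-connected. Thus $\eta(X)=0$ if $X$ has no vertices, and $\eta(X)=\infty$ if $X$ is contractible. We write $X[U]$ for the subcomplex induced on a set $U$ of vertices, and $X-e$ and $\lk(e)$ for the deletion and the link of a vertex $e$.
\end{definition}

We will use the standard inequalities
\begin{equation}\label{eq:link}
\eta(X)\geq\min\{\eta(X-e),\ \eta(\lk(e))+1\}
\end{equation}
and
\begin{equation}\label{eq:join}
\eta(X*X')\geq \eta(X)+\eta(X'),
\end{equation}
where $*$ denotes the join; see \cite{bj}.

The \emph{matching complex} of a multigraph has the edges as its vertices and the matchings as its faces. By \cite{koz}, the matching complex of a path with $j$ edges satisfies $\eta\geq\lceil j/3\rceil$, and that of a cycle with $j$ edges satisfies $\eta=\lfloor (j+1)/3\rfloor$. The last formula is also true for a cycle of length $2$. In all cases, a path or cycle with $v\geq 2$ vertices has a matching complex with
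\begin{equation}\label{eq:paths}
\eta\geq v/4.
\end{equation}

\begin{theorem}[{\cite[Theorem 4.5]{ab}}]\label{theorem:ab}
Let $M$ be a matroid on a finite set $E$, with rank function $\rho$, and let $X$ be a simplicial complex on $E$. If
\[
\eta(X[U])\geq \rho(E)-\rho(E\setminus U)\qquad\text{for all } U\subseteq E,
\]
then some basis of $M$ is a face of $X$.
\end{theorem}

Let $w$ be a real function on the edges of a loopless multigraph. For a set $U$ of edges, $w(U)$ is the sum of $w$ over $U$. For a vertex $v$, $w(v)$ is the sum of $w$ over the edges at $v$. For a set $B$ of vertices, we put $w(B)=\sum_{v\in B}w(v)$.

\begin{lemma}\label{lemma:connectivity}
Let $\Delta$ be a multigraph with edge set $E$, and let $\B$ be a partition of its vertices for which all edges are external. Let $b\colon\B\to\mathbb Z_{\geq0}$, and let $X(\Delta,b)$ be the complex of those matchings of $\Delta$ which cover at most $b(B)+1$ vertices of each block $B$. Suppose that $w\colon E\to\mathbb R_{\geq 0}$ satisfies
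\begin{equation}\label{eq:feasible}
w(v)\leq 1 \ \text{ for every vertex } v,\qquad w(B)\leq b(B)\ \text{ for every } B\in\B.
\end{equation}
Then $\eta(X(\Delta,b))\geq w(E)/2$.
\end{lemma}

\begin{proof}
We use induction on $|E|$, the case $E=\emptyset$ being trivial. Put $X=X(\Delta,b)$, and note that every edge of $\Delta$ is a vertex of $X$. The non-negative solutions of \eqref{eq:feasible} form a polytope, and we may assume that $w$ is an extreme point of it at which $w(E)$ is largest.

Suppose first that $w(e)=0$ for some edge $e$, with ends $u$ and $v$. Since $X-e=X(\Delta-e,b)$, induction gives $\eta(X-e)\geq w(E)/2$.

To describe the link of $e$, delete all the edges at $u$ or $v$, and modify each of the two blocks $B$ meeting $e$ as follows. If $b(B)\geq 1$, lower $b(B)$ by one. If $b(B)=0$, delete all the edges meeting $B$. For the resulting pair $(\Delta',b')$ we have $\lk(e)=X(\Delta',b')$.

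We now adjust $w$. Let $B$ be the block containing $u$. If $b(B)=0$, then the edges meeting $B$ have weight zero, and deleting them costs nothing. Otherwise, deleting the edges at $u$ costs $\lambda=w(u)\leq 1$, and leaves $B$ with weight at most $b(B)-\lambda$. A further decrease of at most $1-\lambda$ brings this weight to at most $b(B)-1$. After doing the same for $v$, we have a solution of \eqref{eq:feasible} for $(\Delta',b')$ of total weight at least $w(E)-2$. By induction $\eta(\lk(e))\geq w(E)/2-1$, and the result follows from \eqref{eq:link}.

Hence we may assume that all edges have positive weight. Then an edge of weight $1$ meets no other edge. Let $F$ be the set of edges of weight less than $1$. Call a vertex $v$ \emph{full} if $w(v)=1$, and \emph{partial} if $0<w(v)<1$. By a \emph{cell} we mean a set of one of the following kinds:
\begin{itemize}
\item a set $\{v\}$, where $v$ is a full vertex lying on an edge of $F$;
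\item the set of partial vertices of a block $B$ with $w(B)=b(B)$, provided that this set is not empty.
\end{itemize}
The cells are pairwise disjoint, and all the edges meeting a cell belong to $F$. The weight of a cell is a positive integer, so each cell meets at least two edges.

There are at least $|F|$ cells. Otherwise there is a non-zero function $z$, supported on $F$, with $z(C)=0$ for every cell $C$. Then $w+\varepsilon z$ and $w-\varepsilon z$ both belong to the polytope for small $\varepsilon>0$, and $w$ is not an extreme point.

The edges of $F$ have $2|F|$ ends in all. It follows that each cell meets exactly two edges, and that every end of an edge of $F$ lies in a cell. In particular, $\Delta$ has maximum degree at most $2$, and each cell has weight $1$ and at most two vertices. So a block $B$ containing a partial vertex has $b(B)-1$ full vertices and at most two partial ones. Any other block $B$ has at most $b(B)$ full vertices and no partial ones.

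Thus each block $B$ has at most $b(B)+1$ non-isolated vertices, and $X$ is the whole matching complex of $\Delta$. This is the join of the matching complexes of some paths and cycles. If $\Delta$ has $s$ non-isolated vertices, then $w(E)\leq s/2$, while \eqref{eq:join} and \eqref{eq:paths} give $\eta(X)\geq s/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:matching}]
Let $m=|\B|$, and let $E_0$ be the set of external edges of $\Gamma$. The multigraph $(\B,E_0)$ is connected; fix a spanning tree $T\subseteq E_0$ of it. Let $\Delta$ be the multigraph on the vertices of $\Gamma$ whose edge set $E$ consists of two disjoint copies of $E_0$. Let $M$ be the matroid on $E$ given by the direct sum of two copies of the cycle matroid of $(\B,E_0)$, and let $\rho$ be its rank function.

For $g\in A$, the two copies of $gT$ form a basis $T_g$ of $M$. Define
\[
w(e)=\frac{2}{|A|}\,|\{g\in A: e\in T_g\}|\qquad (e\in E).
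\]
Then $w$ is $A$-invariant and $w(E)=4(m-1)$. Since $A$ is vertex-transitive, every vertex $v$ and every block $B$ satisfy
\[
w(v)=\frac{8(m-1)}{mn}<1,\qquad w(B)=\frac{8(m-1)}{m}<8.
\]
Let $X=X(\Delta,b)$, where $b$ is constant with value $8$. For $U\subseteq E$, we apply Lemma \ref{lemma:connectivity} to the spanning subgraph of $\Delta$ with edge set $U$, and obtain
\[
\eta(X[U])\geq\frac{w(U)}{2}=\frac{1}{|A|}\sum_{g\in A}|T_g\cap U|\geq \rho(E)-\rho(E\setminus U).
\]
By Theorem \ref{theorem:ab}, some basis of $M$ is a face of $X$. A matching cannot contain both copies of an edge. So $(\B,E_0)$ has two edge-disjoint spanning trees $T'$ and $T''$ such that $T'\cup T''$ is a matching of $\Gamma$ covering at most nine vertices of each block.

The number of blocks of odd degree in $T'$ is even. Pair them up, and let $J$ be the symmetric difference of the paths of $T''$ joining these pairs. Put $Z=T'\cup J$. Then $(\B,Z)$ is connected, and its degrees are even, positive and at most $9$.
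\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:strip}]
We first construct some paths in $\Sigma_n$. Let $[l,r]$ be an interval of at most $n$ consecutive vertices, and let $l\leq u<v\leq r$. Assume that $u=l$ or $v=r$. We define a path from $u$ to $v$ with vertex set $[l,r]$ in three pieces. The first piece is just $u$ if $u=l$. Otherwise it is
\[
u,\ u-2,\ u-4,\ \dots,\ u-3,\ u-1,
\]
which covers $[l,u]$ and turns along the edge $\{l,l+1\}$. The second piece is $u+1,\dots,v-1$, and may be empty. The third is the mirror image of the first: it covers $[v,r]$ and ends at $v$. Every step has length $1$ or $2$. We call $\{l,l+1\}$ and $\{r-1,r\}$ the \emph{left edge} and the \emph{right edge} of the interval. By construction:
\begin{enumerate}
\item the path contains the left edge if $v=r$ or $v-u\geq 2$;
\item the path contains the right edge if $u=l$ or $v-u\geq2$.
\end{enumerate}

Let $t_1,\dots,t_{2k}$ be the vertices covered by $\mu$, in cyclic order. If $k=1$, we take the path from $t_1$ to $t_2$ in the interval of length $n$ starting at $t_1$. So assume $k\geq2$, and consider the pairings
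\[
\pi_1=\{t_1t_2,\ t_3t_4,\ \dots,\ t_{2k-1}t_{2k}\},\qquad \pi_2=\{t_2t_3,\ t_4t_5,\ \dots,\ t_{2k}t_1\}.
\]
A \emph{gap} is the set of vertices strictly between two cyclically consecutive $t_i$. A pair of $\pi_1$ or $\pi_2$ is \emph{tight} if its gap is empty. The \emph{outer gaps} of a pairing are the gaps between its consecutive pairs, that is, the gaps of the pairs of the other pairing.

Let $\pi\in\{\pi_1,\pi_2\}$, and let $c(\pi)$ be the number of cycles of $\pi\cup\mu$, where cycles of length $2$ are allowed. Assign each non-empty outer gap of $\pi$ to one of the two adjacent pairs, so that no pair receives two of them. This divides the vertices into $k$ intervals, one for each pair. The paths constructed above, together with $\mu$, cover the vertices by $c(\pi)$ disjoint cycles.

Suppose that the right edge $\{r-1,r\}$ of one interval and the left edge $\{r+1,r+2\}$ of the next belong to different cycles. Replacing them by $\{r-1,r+1\}$ and $\{r,r+2\}$ merges these two cycles. We call this operation a \emph{switch}.

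Assume first that one of the two pairings has at most one tight pair. List its pairs in cyclic order as $P_1,\dots,P_k$, in such a way that $P_2,\dots,P_k$ are not tight. Assign to each pair the outer gap following it. By (1) and (2), the path of $P_1$ contains its right edge, and each other path contains both its left and its right edge, which are distinct. For $j=1,\dots,k-1$ in turn, we switch between the intervals of $P_j$ and $P_{j+1}$ if they lie in different cycles. This leaves a single cycle.

Assume now that both pairings have at least two tight pairs. Consider the bipartite multigraph whose vertices are the cycles of $\pi_1\cup\mu$ and the cycles of $\pi_2\cup\mu$, in which each element of $\mu$ joins the two cycles containing it. It is connected, since $\pi_1\cup\pi_2$ is a single cycle. Therefore
\[
c(\pi_1)+c(\pi_2)\leq k+1\leq 5,
\]
and we can choose $\pi$ with $c(\pi)\leq 2$. If $c(\pi)=1$, no switch is needed. Otherwise, list the pairs of $\pi$ in cyclic order as $P_1,\dots,P_k$, with $P_k$ and $P_1$ in different cycles of $\pi\cup\mu$. At least two outer gaps of $\pi$ are empty, so for some $j<k$ the gap between $P_j$ and $P_{j+1}$ is empty. Assign to each of $P_1,\dots,P_j$ the outer gap preceding it, to each of $P_{j+1},\dots,P_{k-1}$ the outer gap following it, and nothing to $P_k$. By (1) and (2), the path of $P_k$ contains its right edge and the path of $P_1$ contains its left edge. One switch completes the proof.
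\end{proof}

\section{Generators and Hamiltonian cycles}

We will apply Theorem \ref{theorem:blocks} to the left cosets of a small subgroup.

\begin{definition}
Let $H$ be a group of order at least $8$. A subset $Y$ of $H$ is a \emph{square set} for $H$ if $\Cay(H,Y)$ contains a copy of $\Sigma_{|H|}$. We say that $H$ is \emph{good} if one of the following holds:
\begin{itemize}
\item $H$ has a cyclic subgroup of index $2$ and of order $4$, $5$, $6$ or $7$;
\item $H\cong C_3\times C_3$ or $H\cong C_3\times C_6$.
\end{itemize}
\end{definition}

\begin{prop}\label{prop:square}
Let $H\leq G$ with $|H|\geq 8$, and let $Y$ be a square set for $H$. If $G=\langle S,H\rangle$, then $\Cay(G,S\cup Y)$ is Hamiltonian.
\end{prop}

\begin{proof}
The set $Y$ generates $H$, so the graph is connected. The group $G$ acts on it by left multiplication and permutes the left cosets of $H$. Each coset carries a copy of $\Cay(H,Y)$, so Theorem \ref{theorem:blocks} applies.
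\end{proof}

\begin{lemma}\label{lemma:squaresets}
Let $H$ be a group of order at least $8$.
\begin{enumerate}
\item If $H=\langle a\rangle$, then $\{a,a^2\}$ is a square set for $H$.
\item If $H$ is the product of two non-trivial cyclic subgroups with trivial intersection, or $H\cong C_2\times C_2\times C_2$, or $H\cong A_4$, then $H$ has a square set of size at most $5$.
\item If $H$ is good, then $H$ has a square set of size at most $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a cyclic ordering $(v_i)$ of $H$, call the elements $v_i^{-1}v_{i+1}$ its steps. A set containing, up to inversion, all the steps and all the products of two consecutive steps is a square set. This gives (1).

Let $H=\langle c\rangle\langle a\rangle$ with $a,c\neq1$ and $\langle c\rangle\cap\langle a\rangle=1$, and order the elements $c^ia^j$ lexicographically. The steps are $a$ and $b=ac$, and $b$ never occurs twice in a row. Hence
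\begin{equation}\label{eq:five}
\{a,\ b,\ a^2,\ ab,\ ba\}
\end{equation}
is a square set. In $C_2\times C_2\times C_2=\langle a,b,c\rangle$, the steps $a,b,a,c$, taken twice, give the square set $\{a,b,c,ab,ac\}$. In $A_4=\langle a,b\rangle$, where $|a|=3$ and $|b|=2$, the steps $a,a,b,a^{-1},a^{-1},b$, taken twice, run through the four left cosets of $\langle a\rangle$ and give the square set $\{a,b,ab,ba\}$. This proves (2).

For $C_3\times C_3$ and $C_3\times C_6$ we take $|a|=3$ in \eqref{eq:five}. Since $a^2=a^{-1}$ and $ab=ba$, three elements suffice. Finally, let $\langle a\rangle$ have index $2$ in $H$, with $4\leq|a|\leq7$, and let $g\notin\langle a\rangle$. Then $g$ induces an automorphism of $\langle a\rangle$ of order at most $2$, so $a^g=a^{\pm1}$. The ordering $v_{2i}=a^i$, $v_{2i+1}=a^{i+1}g$ has steps $ag$ and $g^{-1}$ alternately. Their products are $a$ and $a^g$, so $\{a,g,ag\}$ is a square set.
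\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:adding}]
The statement about $\{a,a^2\}$ follows from Proposition \ref{prop:square} and Lemma \ref{lemma:squaresets}(1). If $|G|\leq7$, at most four generators make the Cayley graph complete. Otherwise, let $H$ be minimal among the subgroups of $G$ of order at least $8$. It is enough to show that Lemma \ref{lemma:squaresets} applies to $H$.

If $H$ is a $p$-group, then $|H|$ is $8$, $p$ or $p^2$. All such groups are covered by the lemma, since the non-abelian groups of order $8$ are good. Otherwise the Sylow subgroups of $H$ have order at most $7$, so $|H|$ divides $420$. Thus $A_5$ is the only possible non-abelian composition factor, and it would give a proper subgroup of order at least $12$. So $H$ is solvable. Its proper Hall subgroups have order at most $7$, and hence $|H|$ has exactly two prime divisors. Therefore either $H$ is the product of two cyclic Sylow subgroups, or $|H|=4q$ with $q\in\{3,5,7\}$. In the latter case $H\cong A_4$, or $H$ has a normal Sylow $q$-subgroup. If the Sylow $q$-subgroup is normal, then $H$ has a subgroup of order $2q$, so $q=3$, and $H$ has an element of order $6$ and is good.
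\end{proof}

To complete the proof of Theorem \ref{theorem:main}, we must consider the groups with no element of order at least $8$. Here we will choose a generating set of minimal size with one element in a good subgroup, and exchange this element for a square set. We need two known results.

\begin{lemma}[Gasch\"utz \cite{ga}]\label{lemma:gaschutz}
Let $N\unlhd G$ and $d\geq d(G)$. Then every generating $d$-tuple of $G/N$ is the image of a generating $d$-tuple of $G$.
\end{lemma}

\begin{lemma}[Witte \cite{w86}, Morris {\cite[Corollary 3.3]{mo}}]\label{lemma:witte}
Let $N$ be a normal $p$-subgroup of a group $G$ of order at least $3$. If a generating set $S$ of $G$ is contained in a single coset of $N$, then $\Cay(G,S)$ is Hamiltonian.
\end{lemma}

\begin{definition}\label{def:exceptional}
An element of $G$ is \emph{basic} if it belongs to a generating set of size $d(G)$. We say that $G$ is \emph{exceptional} if it has the following three properties:
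\begin{itemize}
\item every element of $G$ has order at most $7$;
\item no basic element of $G$ lies in a good subgroup;
\item $G/O_p(G)$ is non-cyclic for every prime $p$.
\end{itemize}
\end{definition}

Conjugates of basic elements are basic, and so is the product of two distinct members of a generating set of size $d(G)$. An exceptional group $G$ has $d(G)\geq2$. So, by Lemma \ref{lemma:gaschutz}, every member of a generating pair of a quotient of $G$ is the image of a basic element. In a non-cyclic $2$-group, every element of order $4$ lies in a subgroup of order $8$, and this subgroup is good. We obtain the following.

\begin{lemma}\label{lemma:four}
Let $G$ be an exceptional group with non-cyclic Sylow $2$-subgroups. Then no basic element of $G$ has order $4$, and no quotient of $G$ has a generating pair containing an element of order $4$.
\end{lemma}

The next three propositions deal with the exceptional groups.

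\begin{prop}\label{prop:solvable}
Every exceptional group is solvable.
\end{prop}

\begin{proof}
Suppose that $G$ is exceptional and not solvable, and let $R$ be its solvable radical. By Burnside's $p^aq^b$-theorem, each simple factor of the socle of $G/R$ has an element of order $5$ or $7$. So there is only one factor, and $G/R$ is almost simple. The simple groups whose order has no prime divisor greater than $7$ are listed in \cite{za}. Using \cite{atlas}, we find that the almost simple groups with no element of order at least $8$ are
\[
A_5,\quad S_5,\quad A_6,\quad S_6,\quad A_7,\quad \PSL_2(7),\quad \PSL_3(4).
\]
All proper quotients of these groups are cyclic, so each of their non-trivial elements belongs to a generating pair \cite{bgh}. The Sylow $2$-subgroups of $G$ are not cyclic, and hence Lemma \ref{lemma:four} gives $G/R\cong A_5$.

We claim that $5$ does not divide $|R|$. Otherwise, let $P\neq1$ be a Sylow $5$-subgroup of $R$, and put $M=N_G(P)$. Then $G=MR$ by the Frattini argument. The normal subgroup $C_M(P)$ of $M$ is a $5$-group, so $M/C_M(P)$ maps onto $A_5$. An involution of $M$ acts without non-trivial fixed points on $P$, so it inverts $P$ and is central modulo $C_M(P)$. Thus $M/C_M(P)$ has an element of order $10$, a contradiction.

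Now $G$ has a basic element $x$ of order $5$, and $\langle x\rangle$ is a Sylow subgroup of $G$. So $N_G(\langle x\rangle)$ maps onto the normalizer of a Sylow $5$-subgroup of $A_5$, and it contains an involution $g$. Then $\langle x,g\rangle$ is a good subgroup of order $10$, a contradiction.
\end{proof}

\begin{prop}\label{prop:twothree}
The order of an exceptional group is divisible by $5$ or $7$.
\end{prop}

\begin{proof}
Suppose that $G$ is an exceptional $\{2,3\}$-group. Then $3$ divides $|G|$. The Sylow $2$-subgroups are not cyclic, since otherwise $G$ would have a normal $2$-complement and $G/O_3(G)$ would be cyclic. Hence Lemma \ref{lemma:four} applies.

Let $x$ be a basic element of order $6$. A subgroup in which $\langle x\rangle$ is normal of index $2$ is good. A subgroup in which it is normal of index $3$ is isomorphic to $C_3\times C_6$, and is good too. So $\langle x\rangle$ is self-normalizing. It is therefore a Carter subgroup of $G$, and $G=\langle x\rangle G'$ by \cite{carter}. We conclude that
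\begin{equation}\label{eq:orders}
\text{if $x$ is basic and $\langle x\rangle G'\neq G$, then $x$ has order $2$ or $3$.}
\end{equation}

Assume first that $9$ does not divide $|G|$, and let $N=O_2(G)$. The Fitting subgroup of the non-cyclic group $G/N$ has order $3$, so $G/N\cong S_3$. In particular, $N\neq1$. By Lemma \ref{lemma:gaschutz}, some generating set of size $d(G)$ contains elements $y$ and $z$ whose images in $G/N$ have orders $3$ and $2$. By \eqref{eq:orders}, $y$ has order $3$. The elements $z$ and $yz$ are basic $2$-elements, so they are involutions. Thus $\langle y,z\rangle\cong S_3$ is a complement to $N$.

If $C_N(y)\neq1$, then $z$ centralizes an involution $u\in C_N(y)$, and $\langle y,z,u\rangle\cong S_3\times C_2$ is a good subgroup containing $y$. If $C_N(y)=1$, take a chief factor $N/M$ of $G$. It is the $2$-dimensional irreducible module for $S_3$, so $G/M\cong S_4$, contrary to Lemma \ref{lemma:four}.

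So $9$ divides $|G|$. Then every element of order $3$ lies in a subgroup $C_3\times C_3$, and the elements in \eqref{eq:orders} are involutions. Suppose that $G/G'$ is not cyclic. Then the members of a generating set of size $d(G)$ and their pairwise products are all involutions, and $G$ is a $2$-group, which is false. Hence $G/G'$ is cyclic, and by Lemma \ref{lemma:gaschutz} we can write
\[
G=\langle t,x_2,\dots,x_{d(G)}\rangle\qquad\text{with } x_2,\dots,x_{d(G)}\in G'.
\]
Let $D$ be the set of conjugates of the $x_i$. It consists of basic involutions, and it generates $G'$. The product of two elements of $D$ has order at most $3$, since otherwise they would generate a good dihedral group. Therefore, if $M=O^2(G')$, then $Q=G'/M$ is an elementary abelian $2$-group.

We have $M\neq1$, because $G/O_2(G)$ is not cyclic. As $M$ is solvable and has no quotient of order $2$, the elementary abelian $3$-group $V=M/M'M^3$ is non-trivial. The group $Q$ acts non-trivially on $V$, since $G'$ is generated by involutions.

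Let $y$ be the $3$-part of $t$. As $G/G'$ is cyclic, we have $G'=[G',G]$, and so $Q=[Q,t]$. The decomposition $Q=C_Q(y)\times[Q,y]$ is $t$-invariant, and $t$ acts as a $2$-element on the first factor. Hence $C_Q(y)=1$. So $y$ has order $3$ and fixes no non-trivial character of $Q$. Choose an eigenvector $v\in V$ for $Q$ with non-trivial character. Then $v$, $v^y$ and $v^{y^2}$ lie in different eigenspaces, and in $G/M'M^3$ we have
\[
(yv)^3=v^{y^2}v^yv\neq1.
\]
Thus $yv$ has order $9$, a contradiction.
\end{proof}

\begin{prop}\label{prop:exceptional}
If $G$ is exceptional, then $h(G)\leq3$.
\end{prop}

\begin{proof}
The prime graph of $G$ has the prime divisors of $|G|$ as vertices, with $p$ joined to $q$ when $G$ has an element of order $pq$. By Propositions \ref{prop:solvable} and \ref{prop:twothree}, $G$ is solvable and has $5$ or $7$ as an isolated vertex of this graph. Since $G$ is not of prime power order, the graph is disconnected. By the Gruenberg--Kegel theorem \cite{wil}, it has exactly two components, and one of the following holds:
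\begin{enumerate}
\item $G=K\rtimes C$ is a Frobenius group with kernel $K$, and the prime divisors of $|C|$ form a component;
\item $G$ has normal subgroups $K<M$ such that $M$ and $G/K$ are Frobenius groups with kernels $K$ and $M/K$ respectively, and the prime divisors of $|M/K|$ form a component.
\end{enumerate}

Suppose that (1) holds with $C$ cyclic. The nilpotent group $K$ is not of prime power order, so $K=K_2\times K_3$ is the product of a non-trivial $2$-group and a non-trivial $3$-group, and $|C|\in\{5,7\}$. The group $K_2$ has exponent $2$ and order at least $8$. Hence every element of $K$ lies in a good subgroup $C_6\times C_2$. But $K$ contains a basic element by Lemma \ref{lemma:gaschutz}, a contradiction.

Suppose that (1) holds with $C$ non-cyclic. The Sylow subgroups of $C$ are cyclic or generalized quaternion, so $C$ is a $\{2,3\}$-group of even order dividing $24$. It has a unique involution and no element of order $12$. Hence $C$ is isomorphic to $Q_8$, $C_3\rtimes C_4$ or $\SL_2(3)$. Each of these groups has a generating pair containing an element of order $4$, and each of its elements of order $4$ lies in a good subgroup. Take a basic element of $G$ whose image in $G/K$ has order $4$. It lies in a conjugate of $C$, and so in a good subgroup, again a contradiction.

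So (2) holds. The group $M/K$ is both a Frobenius kernel and a Frobenius complement, so it is cyclic of odd order $r\in\{3,5,7\}$. Moreover, $G/M$ is non-trivial of order dividing $r-1$. The component not containing $r$ contains $2$ or $3$, and thus contains neither $5$ nor $7$. Hence $r\in\{5,7\}$, and $K$ is a $\{2,3\}$-group.

There is a basic element $x$ of order $r$, and $G=MN_G(\langle x\rangle)$ by the Frattini argument. If $|G/M|$ were even, then $x$ would lie in a good subgroup of order $2r$. Therefore $r=7$ and $|G/K|=21$. Choose $y\in N_G(\langle x\rangle)$ of order $3$.

Let $V$ be a chief factor of $G$ below $K$. Then $C_V(x)=1$. After extending scalars, $y$ permutes the eigenspaces of $x$ on $V$ in orbits of length $3$, so $V$ is a free $\langle y\rangle$-module. If $V$ were a $3$-group, then $yv$ would have order $9$ for some $v\in V$. So $K$ is a $2$-group, and $|K|=|C_K(y)|^3$ by coprime action.

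Take a basic element $u$ whose image in $G/K$ has order $3$. After conjugation, we may assume that $u\in\langle y\rangle\times C_K(y)$. The group $C_K(y)$ has exponent $2$. If its order were at least $4$, then $u$ would lie in a good subgroup $C_6\times C_2$. Hence $|K|=8$, and $K$ is a free $\mathbb F_2\langle y\rangle$-module of rank one.

It follows that $H=K\langle y\rangle$ has order $24$ and is generated by two elements of $yK$. By Lemma \ref{lemma:witte}, the corresponding Cayley graph has a Hamiltonian path $1=v_1,\dots,v_{24}$. Its left translates by $1,x,\dots,x^6$ partition $G$, and the additional generator $v_{24}^{-1}x$ joins them into a Hamiltonian cycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $d=d(G)$. If $G$ has an element of order at least $8$, then both statements follow from Corollary \ref{cor:adding}. So assume that every element has order at most $7$.

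Suppose that a generating set $S$ of size $d$ has an element $x$ in a good subgroup $H$. By Lemma \ref{lemma:squaresets}(3), $H$ has a square set $Y$ with $|Y|\leq3$. By Proposition \ref{prop:square}, the graph $\Cay(G,(S\setminus\{x\})\cup Y)$ is Hamiltonian, so $h(G)\leq d+2$.

Suppose next that $G/O_p(G)=\langle c\rangle$ is cyclic for some prime $p$. By Lemma \ref{lemma:gaschutz}, the $d$-tuple $(c,\dots,c)$ lifts to a generating $d$-tuple of $G$, and Lemma \ref{lemma:witte} gives $h(G)=d$.

In the remaining case $G$ is exceptional, and $h(G)\leq 3\leq d+2$ by Proposition \ref{prop:exceptional}.
\end{proof}

\end{document}
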